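# Reflection Symmetry without Hall Quantization in the Quantum Hall Insulator

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the bulk dc resistivity tensor of the Chalker–Coddington network with a dephasing probe of strength $\eta$ on every link. We prove that the reciprocal relation between $\rho_{xx}$ in the quantum Hall liquid and in the insulator becomes exact in the coherent limit $\eta\to0$ of the localized regime. It also becomes exact at any $\eta$ far from the transition. Neither limit requires a quantized Hall resistivity. Deep in the insulator we obtain an exact expression for $\rho_{xy}$, which lies slightly below $h/e^2$ at strong dephasing and grows as $1/\eta$ at weak dephasing.

---

At high magnetic field, the last quantum Hall (QH) liquid of a disordered two-dimensional electron system gives way to an insulator. Shahar et al. [1] found that the two phases mirror each other, $\rho_{xx}(\Delta\nu)=1/\rho_{xx}(-\Delta\nu)$, where $\Delta\nu$ is measured from the critical filling factor. They also found $\rho_{xy}$ quantized some way into the insulator at 323 mK, but not at 62 mK. They left open whether this departure is intrinsic, and whether $\rho_{xy}$ ultimately stays finite, as in the Hall insulator of Kivelson, Lee and Zhang [2]. Later experiments followed the quantization further into the insulator [3].

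Theory has tied the two observations together. Shimshoni, Sondhi and Shahar [4] obtained the reflection from particle–hole symmetry, with the quantization as an additional postulate. Both properties have been derived for incoherent media [5,6], for two-terminal samples [7], and from an assumed modular symmetry [8]. For a macroscopic sample with interference the results conflict. Numerical and renormalization studies of coherent blocks give a divergent $\rho_{xy}$ [9,10]. Levy and Meir [11], who attached reservoirs throughout a network, concluded instead that any amount of dephasing restores both properties in a large sample.

In this letter we derive the reflection symmetry for the bulk of a phase-coherent network, with no assumption on $\rho_{xy}$. Let $t$ be the tunneling amplitude between puddles of QH liquid, and let $r=\sqrt{1-t^2}$. The insulator has $t<r$, and $\Delta\nu\to-\Delta\nu$ corresponds to $t\leftrightarrow r$. For all $0<t<1$ and $0<\eta\le1$ we show that, in units of $h/e^2$,

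$$\rho_{xx}(t)\,\rho_{xx}(r)=\frac1{1+\delta^2},\qquad \delta=\frac{\rho_{xy}(t)-1}{\rho_{xx}(t)} .\tag{1}$$

This is the relation that Ref. [4] deduced from postulated duality. Our two new results determine $\delta$. First, as $\eta\to0$ at fixed $t$ in the localized regime,

$$\eta^2\rho_{xx}(t)\to K(t),\qquad \rho_{xx}(r)/\eta^{2}\to 1/K(t),\qquad \delta\to0,\tag{2}$$

with $0<K<\infty$. The localized regime is defined by Eq. (11) below, which we verify for all $t$ below a fixed threshold. Second, as $t\to0$ at fixed $\eta$, we have $\delta=O(t^2)$, while $\rho_{xy}$ tends to a limit $\rho_H(\eta)$ that satisfies

$$\rho_H=1-\Big(\frac8\pi-2\Big)(1-\eta)^4+O\big((1-\eta)^8\big),\qquad \frac c\eta\le\rho_H\le\frac4\eta .\tag{3}$$

The bounds hold for all $\eta$. Throughout, $c$ and $C$ denote positive constants independent of $\eta$.

Our system is the Chalker–Coddington network [12]. Each site of the square lattice carries a puddle, which is a counterclockwise loop of four links. Four puddles enclose a void, around which the links run clockwise. At the node between two puddles, the incoming links $1,2$ feed their successors $1',2'$ through the matrix $\begin{pmatrix}r&it\\ it&r\end{pmatrix}$. Each link $e$ then supplies an independent, uniformly distributed phase $\alpha_e$. This defines a unitary operator $U$. In a finite sample, the nodes leading outside are closed by setting $t=0$ there.

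A beam splitter on every link diverts a fraction $\eta$ of the current into a reservoir [13]. With $a=\sqrt{1-\eta}$, the scattering matrix between reservoirs is

$$S=-a+\eta\,UG=(U-a)G,\qquad G=(1-aU)^{-1}.\tag{4}$$

Put $P(e,f)=|S(e,f)|^2$. In linear response at zero temperature, reservoir voltages $v$ drive the currents $I_v(e)=\sum_fP(e,f)[v(e)-v(f)]$. A probe floats when its current vanishes. All conductances of a finite sample are contained in the form

$$Q_a(u,v)=\sum_eu(e)I_v(e)={\rm Tr}\,(uv-uSvS^\dagger)=E_a(u,v)+A_a(u,v).\tag{5}$$

Here $A_a$ is antisymmetric, $E_a$ is symmetric, and $E_a(u)\equiv E_a(u,u)=\frac12\sum P(e,f)[u(e)-u(f)]^2$.

To take the bulk limit without losing the edge currents, we express $Q_a$ through voltage differences alone. In the incoherent case $a=0$,

$$Q_0=\sum_{\rm puddles}\sum_k(u_k-\bar u)(v_k-v_{k-1})+t^2\sum_{\rm nodes}(u_{1'}-u_{2'})(v_1-v_2),\tag{6}$$

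where $k$ runs around the puddle and $\bar u$ is the mean of $u$ on it.

For general $a$, write the eigenvalues of $U$ as $z=e^{i\theta}$ and those of $S$ as $e^{i\phi}$, with both angles in $(0,2\pi)$. They are related by

$$\cot(\phi/2)=\kappa\lambda,\qquad \lambda=\cot(\theta/2),\qquad \kappa=\frac{1-a}{1+a}.$$

In the eigenbasis, $Q_a=\sum u_{nm}v_{mn}[1-e^{i(\phi_m-\phi_n)}]$. We may add $i(\phi_m-\phi_n)$ to the bracket, since it contributes $i\,{\rm Tr}\,\phi[v,u]=0$. Let $X_u=[u,U]$, and define a measure by $\int f(z)h(z')\,d\mu_{uv}={\rm Tr}\,X_u^\dagger f(U)X_v h(U)$. Then

$$Q_a=\int\frac{F(\phi-\phi')}{|z-z'|^2}\,d\mu_{uv},\qquad F(x)=(1-\cos x)+i(x-\sin x).\tag{7}$$

The two terms of $F$ give $E_a$ and $A_a$. Subtracting the case $a=0$,

$$Q_a=Q_0+\int\frac{F(\phi-\phi')-F(\theta-\theta')}{|z-z'|^2}\,d\mu_{uv}.\tag{8}$$

Since $\phi-\theta$ is analytic and periodic, so is the numerator, and it vanishes to second order at $z=z'$. The integral is therefore a series of local terms ${\rm Tr}\,X_u^\dagger U^mX_vU^n$ with exponentially decaying coefficients. Equations (6) and (8) carry over to the infinite network, where sums and traces are taken per unit cell and averaged over the disorder. We denote this average by $\langle\cdot\rangle$.

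The bulk conductivity is now defined as in homogenization theory [14]. A *profile* is a voltage configuration with stationary, square-integrable differences. Its norm is the root-mean-square difference between neighboring links, and its *slope* is its mean gradient. Stationary configurations $\chi$ are dense among the profiles of zero slope. The form $Q_a$ is bounded on profiles, and

$$E_a(u)=\frac{\kappa^2}2\int\frac{(1+\lambda^2)(1+\lambda'^2)}{(1+\kappa^2\lambda^2)(1+\kappa^2\lambda'^2)}\,d\mu_{uu}.\tag{9}$$

Thus $\kappa^2E_0\le E_a\le\kappa^{-2}E_0$, and $E_0$ is equivalent to the squared norm. By the Lax–Milgram lemma there is a unique profile $v^\zeta$ of slope $\zeta$ with $Q_a(\chi,v^\zeta)=0$ for all $\chi$, that is, with all probes floating. For any $u$ of slope $\xi$, fourfold symmetry gives

$$Q_a(u,v^\zeta)=\sigma_{xx}\,\xi\cdot\zeta+\sigma_{xy}\,\xi\times\zeta ,$$

and $\rho$ is the inverse tensor.

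We shall use two elementary facts. A pair of profiles maps the lattice into the plane with mean signed area $\xi\times\zeta$ per cell, because the stationary parts telescope. Also, for stationary $\chi$, Eq. (5) and the Cauchy–Schwarz inequality give

$$|A_a(\chi,v)|\le\Big\langle\sum\chi^2\Big\rangle^{1/2}\,[2E_a(v)]^{1/2}.\tag{10}$$

Equation (1) follows by exchanging puddles and voids. Write the counterpart of Eq. (6) with loops around the voids, in which the node term has coefficient $-r^2$, and subtract it from Eq. (6). The symmetric parts cancel at each node. The antisymmetric parts add up to the signed areas of the quadrilaterals of links surrounding the puddles, voids and nodes. The difference is thus $\xi\times\zeta$.

A mirror reflection in a line of links exchanges puddles with voids and $t$ with $r$, up to phases that are absorbed in the $\alpha_e$. It preserves the integral in Eq. (8) and reverses $\xi\times\zeta$. Hence $\sigma_{xx}(r)=\sigma_{xx}(t)$ and $\sigma_{xy}(r)=1-\sigma_{xy}(t)$. Inverting the tensors gives Eq. (1).

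We turn to our main result, Eq. (2). We call the network localized if, for some $0<s<1$ and $m>0$,

$$\langle|G^\Lambda(e,f)|^s\rangle\le Ce^{-m|e-f|}\tag{11}$$

in all square samples $\Lambda$ and for all $a<1$. A finite sample almost surely has no eigenvalue at $z=1$, so by Fatou's lemma the bound extends to $a=1$. This is the fractional-moment criterion [15], which Asch, Bourget and Joye established for the infinite network at small $t$ [16].

The finite-sample version follows by the usual argument. Let $W$ be $aU$ restricted to any finite set of puddles, and let $G=(1-W)^{-1}$. On two links $e\neq f$, $G$ equals $(1-\Gamma)^{-1}$, where $\Gamma$ is a $2\times2$ contraction whose rows are proportional to $e^{i\alpha_e}$ and $e^{i\alpha_f}$. Consequently

$$G(e,e)=\frac1{1-ye^{i\alpha_e}},\qquad G(e,f)=G(e,e)\frac{\Gamma_{ef}}{1-\Gamma_{ff}},$$

with $|y|\le1$ and $y$ independent of $\alpha_e$. Averaging over $\alpha_e$ and then $\alpha_f$ bounds both $s$-th moments by $c_s^2$, where $c_s=\max_{|y|\le1}\langle|1-ye^{i\alpha}|^{-s}\rangle<\infty$.

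If $f$ lies outside the puddle of $e$, then $G(e,f)$ is a sum of four terms $G(e,e_1)W(e_1,e_2)G'(e_2,f)$ with $|W(e_1,e_2)|\le t$. Here $G'$ is the resolvent with that puddle deleted, and it is independent of the puddle's phases. Each iteration gains a factor $4c_s^2t^s$. Equation (11) therefore holds whenever this factor is below one.

The first consequence of localization concerns the linear profiles $\ell^\xi=\xi\cdot x$. For $e\ne f$ we have $P\le|S|^s=|\eta G/a|^s$. Hence $\langle E_a(\ell^\xi)\rangle\le C\kappa^s$ per puddle, uniformly in $\Lambda$, for $a$ near one. Since $\kappa\,\partial_\kappa\phi=-\sin\phi$, Eq. (7) gives

$$|\kappa\,\partial_\kappa A_a(u,v)|\le2[E_a(u)E_a(v)]^{1/2}.$$

In a finite sample $S\to-1$ and $A_a\to0$ as $\kappa\to0$. We integrate from $\kappa=0$, average, and let $\Lambda$ grow at fixed $a$, using the locality of Eq. (8). In the bulk we obtain

$$E_a(\ell^\xi)\to0,\qquad A_a(\ell^\xi,\ell^\zeta)\to0\qquad(a\to1).\tag{12}$$

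The second consequence is that a voltage can avoid the resonant regions. By Eq. (9), $E_a(u)/\kappa^2$ increases as $\kappa\to0$ to

$$E_*(u)=\tfrac12\int(1+\lambda^2)(1+\lambda'^2)\,d\mu_{uu}.$$

We now construct a profile $w^\xi$ of slope $\xi$ for which $E_*$ is finite.

Fix a link $e$, and let $\Lambda_L$ be the square of radius $L\geq0$ about its puddle. Put $f_L=(1-U^{\Lambda_L})^{-1}\delta_e$ and $f_{-1}=0$. For $L\ge1$,

$$f_L-f_{L-1}=(1-U^{\Lambda_L})^{-1}(U^{\Lambda_L}-U^{\Lambda_{L-1}})f_{L-1},$$

which involves $f_{L-1}$ only on the rim of its square. Equation (11) and the Cauchy–Schwarz inequality give $\langle\|f_L-f_{L-1}\|^{s/2}\rangle\le Ce^{-mL/4}$.

Call $\Lambda_L$ *bad* if $\|f_L-f_{L-1}\|>Me^{-mL/8}$ for some link of its central puddle. This event depends only on the phases in $\Lambda_L$. Its probability is at most $\epsilon e^{-mL/8}$, with $\epsilon=CM^{-s/2}$. Call a puddle bad if it is the center of a bad square, and form clusters by joining every bad puddle to its four neighbors.

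These clusters are small when $M$ is large. Suppose that the cluster of the origin contains a path reaching distance $D$. Choose one bad square for each bad puddle on the path, and retain a disjoint subfamily, taking the largest first. When their radii are enlarged to $2L+1$, the retained squares cover the path. They therefore contain a chain of distinct squares with $\sum_j(4L_j+3)\ge D$.

For given radii, such a chain can be placed in at most $\prod_jC(L_j+1)^4$ ways, and disjoint squares are independent. With $m'=m/64$, the total probability is at most

$$e^{-m'D}\sum_{n\ge1}\Big[C\epsilon\sum_L(L+1)^4e^{-mL/8+m'(4L+3)}\Big]^n\le Ce^{-m'D}$$

for small $\epsilon$. We define $w^\xi$ on each cluster as the value of $\ell^\xi$ at its centroid. Then $w^\xi-\ell^\xi$ is stationary and has finite moments.

This profile jumps only between good puddles. For a link $e$ on a good puddle, $f^e=\lim f_L$ solves $(1-U)f^e=\delta_e$ and is bounded by $CMe^{-c|x-e|}$. The vector $-Uf^e$ solves the adjoint equation. Hence

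$$X_w=(1-U)Z(1-U),\qquad Z=-\sum_{e,e'}X_w(e,e')\,f^e\,(Uf^{e'})^\dagger .$$

The exponential bounds give ${\rm Tr}\,Z^\dagger Z\le C\,{\rm Tr}\,X_w^\dagger X_w$ per cell. Since $1+\lambda^2=4/|1-z|^2$, we conclude that $E_*(w^\xi)\le8\,{\rm Tr}\,Z^\dagger Z<\infty$.

We next show that the Hall form is small on any profile $u$ with $E_*(u)<\infty$. Let $\tilde A_a(u,v)$ be the bulk integral (7) with only the term $i(x-\sin x)$ of $F$ retained. Put $q(x)=(x-\sin x)/(1-\cos x)$. The Cauchy–Schwarz inequality and Eq. (9) give, for every profile $v$,

$$|\tilde A_a(u,v)|\le\kappa\,\varepsilon_\kappa(u)\,E_a(v)^{1/2},\qquad \varepsilon_\kappa^2=\tfrac12\int H^2\,(1+\lambda^2)(1+\lambda'^2)\,d\mu_{uu},\tag{13}$$

where $H=q(\phi-\phi')\sin(\phi/2)\sin(\phi'/2)$.

For $|\phi-\phi'|\le\pi$ we have $|q|\le\pi/2$. Otherwise the product of the sines is at most $\frac12[1-\cos(\phi-\phi')]$. In both cases $|H|\le\pi$. Moreover $H\to0$ as $\kappa\to0$, because $\phi,\phi'\to\pi$. By dominated convergence, $\varepsilon_\kappa\to0$.

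In the bulk, $A_a$ could still differ from $\tilde A_a$ by a topological term. By Eq. (8), the difference $N(u,v)=A_a-\tilde A_a$ is independent of $a$, and it is continuous in $v$. Equation (13) and $E_a\le\kappa^{-2}E_0$ show that $N=\lim_{a\to1}A_a$. By Eq. (10), $N(u,\chi)=0$ for stationary $\chi$, so $N(u,v)$ depends on $v$ only through its slope. For slopes $\xi$ and $\zeta$, antisymmetry then gives

$$N(u,v)=N(u,w^\zeta)=-N(w^\zeta,u)=-\lim_{a\to1}\big[A_a(\ell^\zeta,\ell^\xi)+A_a(w^\zeta-\ell^\zeta,\ell^\xi)\big]=0,$$

by Eqs. (10) and (12). The bound (13) therefore holds for $A_a$ itself.

We can now complete the proof of Eq. (2). Let $u^\xi$ minimize $E_*$ at unit slope $\xi$, and call the minimum $\sigma_*$. It exists and is positive because $E_*$ is lower semicontinuous and $E_*\ge E_0$. It is finite because of $w^\xi$. Since

$$\sigma_{xx}=E_a(v^\xi)=E_a(u^\xi,v^\xi)+A_a(u^\xi,v^\xi),$$

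Eq. (13) gives $\sigma_{xx}\le\kappa^2[\sigma_*+o(1)]$.

In particular $v^\xi$ stays bounded in norm. Any weak limit $v$ has slope $\xi$, and the monotonicity of $E_a/\kappa^2$ gives $\sigma_*\le E_*(v)\le\liminf\sigma_{xx}/\kappa^2$. Thus $\sigma_{xx}/\kappa^2\to\sigma_*$, and

$$E_a(u^\xi-v^\xi)=E_a(u^\xi)-\sigma_{xx}+2A_a(u^\xi,v^\xi)=o(\kappa^2).$$

It follows that $Q_a(u^\xi,v^\zeta)=E_a(u^\xi,u^\zeta)+o(\kappa^2)$. The leading term is symmetric, so $\sigma_{xy}=o(\kappa^2)$. Since $\kappa\simeq\eta/4$, this proves Eq. (2) with $K=16/\sigma_*$.

The reflection symmetry has thus required only that the Hall angle vanish in the insulator. To find $\rho_{xy}$ itself, we fix $\eta$ and expand in $t$. The form (8) is analytic in $t$. It is also even, because reversing the sign of the amplitudes on alternate puddles takes $t$ to $-t$.

Let $\gamma_i$ be the total phase around puddle $i$, and let $\Pi$ shift a function forward by one link along its puddle. Define

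$$b=a^4,\qquad p_i=\frac{1-b^2}{|1-be^{i\gamma_i}|^2},\qquad R=\frac{\eta}{1-a^2\Pi}=\sum_{d=0}^3\pi_d\Pi^d,\qquad \pi_d=\frac{\eta a^{2d}}{1-b^2}.$$

The quantity $p_i$ is the normalized density of states of the puddle. At $t=0$, propagation over $d$ links has $|G|^2=p_i\pi_d/\eta$.

The expansion follows from the identity $S-S^{(0)}=\eta\,G^{(0)}(U-U^{(0)})G$, where the superscript denotes $t=0$. Between two links of one puddle, $d=1,2,3$ steps apart, $P=\eta p_i\pi_{d-1}+O(t^2)$. Between neighboring puddles, $P=t^2p_ip_j\pi_d\pi_{d'}+O(t^4)$, where $d'$ and $d$ count the steps before and after the node.

Split each profile as $u=\bar u+\tilde u$, where $\bar u$ is constant on each puddle and $\tilde u$ sums to zero on it. On the link of puddle $i$ that leaves its node with $j$, define $J^u=p_ip_j(\bar u_i-\bar u_j)$. Write $(\cdot|\cdot)_i$ for the scalar product on the four links. Then

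$$\begin{aligned}
Q(\tilde u,\tilde v)&=\textstyle\sum_ip_i(\tilde u|(1-\Pi)R\tilde v)_i+O(t^2),\\
Q(\tilde u,\bar v)&=t^2\textstyle\sum_i(\tilde u|RJ^v)_i+O(t^4),\\
Q(\bar u,\tilde v)&=t^2\textstyle\sum_i(J^u|\Pi R\tilde v)_i+O(t^4),\\
Q(\bar u,\bar v)&=t^2\textstyle\sum_{\rm bonds}p_ip_j(\bar u_i-\bar u_j)(\bar v_i-\bar v_j)+O(t^4).
\end{aligned}\tag{14}$$

The first block is coercive, so $\tilde v$ can be eliminated. At order $t^2$ what remains is a resistor network with conductances $p_ip_j$. Let $g$ be its effective conductivity, and let $\bar u,\bar v$ be its solutions with unit slopes along $x$ and $y$. By first-order perturbation theory, $\sigma_{xy}$ is the antisymmetric $t^4$ term evaluated on these solutions. The elimination contributes

$$-t^4\sum_ip_i^{-1}\big(J^u\big|\Pi R(1-\Pi)^{-1}J^v\big)_i ,$$

which is well defined because $J^v$ sums to zero on each puddle.

We also need the antisymmetric $t^4$ term of $Q(\bar u,\bar v)$. Give each node its own amplitude $t_n$. The coefficient of any monomial can be computed in the finite sample in which only its nodes are open. There the net flow $P(k,j)-P(j,k)$ between puddles is divergence-free, monomial by monomial. Reversing all amplitudes at one puddle is a symmetry, so up to fourth order there are three cases.

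(i) The monomials $t_n^2$, $t_n^4$, and $t_n^2t_{n'}^2$ for nodes with no puddle in common connect only pairs of puddles. They carry no such flow.

(ii) The product of the four amplitudes around a void is an interference term of Holstein's type [17]. It is a sum of terms $e^{\pm i\Phi}$ times functions of the $\gamma_i$, where $\Phi$ is the total phase around the void. Opposite shifts of two link phases on one puddle change $\Phi$ and leave every $\gamma_i$ fixed. Since $\bar u$ and $\bar v$ depend only on the $\gamma_i$, this term averages to zero.

(iii) Two nodes of one puddle $i$ allow coherent passage from $j$ to $k$ through $i$. If the second node lies $n$ links after the first, the probability is $t^4p_jp_ip_k\,a^{2n}/(1-b^2)$. The flow must close around the triangle $jki$. It therefore contributes the antisymmetric part of

$$-t^4p_i^{-1}\big(J^u\big|a^2\Pi(1-a^2\Pi)^{-1}J^v\big)_i .$$

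The two surviving contributions combine through the identity

$$\frac{\Pi R}{1-\Pi}+\frac{a^2\Pi}{1-a^2\Pi}=\frac{\Pi}{1-\Pi}.$$

Write $J=(1-\Pi)\psi$. The antisymmetric part of $-(J^u|\Pi(1-\Pi)^{-1}J^v)_i$ is then $\frac12\sum_k(\psi^u_{k-1}\psi^v_k-\psi^u_k\psi^v_{k-1})$. This is the signed area $\mathcal A_i$ of the quadrilateral whose sides are the four vectors $(J^u,J^v)$ at puddle $i$.

The stream function $\psi$ is a profile on the voids, and its slope is the mean current turned through a right angle. Hence $\langle\mathcal A\rangle=g^2$, and we arrive at

$$\sigma_{xx}=gt^2+O(t^4),\qquad \sigma_{xy}=t^4\langle\mathcal A/p\rangle+O(t^6),\qquad \rho_H=\frac{\langle\mathcal A/p\rangle}{\langle\mathcal A\rangle}.\tag{15}$$

Each puddle thus acts as a Hall element of resistance $1/p_i$, and $\delta=g(\rho_H-1)t^2+O(t^4)$. Weights of this kind, and their positivity, are known for the low-field Hall coefficient of classical composites [18]. At $\eta=1$ all $p_i=1$, and we recover the quantization found in Ref. [6].

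To bound $\rho_H$, let $\mathbf h_k$ be the value of $(\bar u,\bar v)$ at the $k$th neighbor of puddle $0$, counted counterclockwise. Put $\Delta_k=\frac14(\mathbf h_k-\mathbf h_0)\times(\mathbf h_{k+1}-\mathbf h_0)$. Then

$$\mathcal A_0=p_0^2\sum_kp_kp_{k+1}\Delta_k,\qquad \Big\langle\sum_k\Delta_k\Big\rangle=1.\tag{16}$$

The second relation holds because the four corners of a face add up to its signed area.

Each $\Delta_k$ is nonnegative. Tutte's theorem on the torus [19] states that, for positive periodic conductances, the harmonic map with the periods of the lattice draws the lattice without crossings and with convex faces. This gives $\Delta_k\ge0$ for the network obtained by repeating an $L\times L$ window. The stationary solution, with its deviation from linearity cut off near the edge of the window, solves that periodic problem up to an energy $o(L^2)$. By the ergodic theorem, the negative part of $\Delta_k$ therefore has zero mean.

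We have $p\ge(1-b^2)/4$ and $\eta\le1-b^2\le4\eta$. Positivity of $\mathcal A$ gives $\rho_H\le4/\eta$ at once, and Eq. (16) gives $\langle\mathcal A/p\rangle\ge(1-b^2)^3/64$.

To bound $g$, join each puddle with $|\gamma_i|<\gamma_0$ (mod $2\pi$) to its neighbors. For a small fixed $\gamma_0$ the cluster diameters have exponential tails. A trial profile that is constant on these clusters varies only where $p\le(1-b^2)/\sin^2\gamma_0$. Thus $g\le C(1-b^2)^2$, and $\rho_H\ge c/\eta$.

At strong dephasing, write $p_i=1+\beta_i$, so that $\langle\beta\rangle=0$ and $\langle\beta^2\rangle=2b^2+O(b^4)$. To first order, $\beta_0$ acts as a current source between the two neighbors of puddle $0$ along the field. The resistance of the unit square lattice between these points is $2-4/\pi$ [20]. The current through the puddle becomes

$$1+\beta_0-\beta_0(1-2/\pi)=1+2\beta_0/\pi .$$

So the coefficient of $\beta_0$ in $\mathcal A_0$ is $4/\pi$. The other $\beta_i$ are independent of $\beta_0$, and Eq. (15) gives

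$$\rho_H=1+(1-4/\pi)\langle\beta^2\rangle+O(b^3).$$

Shifting all $\gamma_i$ by $\pi$ shows that $\rho_H$ is even in $b$. This completes the proof of Eq. (3).

The loss of quantization is not confined to small $t$. Since $Q_a$ is analytic and coercive, $\rho_{xy}$ is real-analytic for $0<t<1$ and $0<a<1$. By Eq. (3) it is not identically one, so it equals one only on a set of measure zero. For almost every $(t,\eta)$, including points arbitrarily near the transition, $\rho_{xy}$ is unquantized and the product in Eq. (1) is strictly below one. The conclusion of Ref. [11] therefore does not hold for the bulk tensor of the network with identical nodes.

A question remains about the order of limits, since Eq. (3) takes $t\to0$ first. The order is immaterial if the phases are conditioned to keep every puddle off resonance, $|\gamma_i|\ge\gamma_0$. For small $t$, $U$ then has a gap at $z=1$ in every sample, so Eq. (7) is itself local and holds in the bulk. Its kernel divided by $\kappa^2$ is analytic at $\kappa=0$, where $Q_a/\kappa^2$ is symmetric. The blocks (14), divided by $\kappa^2$, remain coercive there.

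The tensor $\sigma/(\kappa t)^2$ is consequently analytic in $(\kappa,t^2)$ near the origin, and its Hall part vanishes on both axes. Equations (15) and (16) apply to this ensemble as well, and show that the coefficient of $\kappa^3t^4$ in $\sigma_{xy}$ is positive. Hence $c/\eta\le\rho_{xy}\le C/\eta$ for all sufficiently small $t$ and $\eta$. At fixed $t$ this gives $\rho_{xy}\sim\rho_{xx}^{1/2}$, an exponent also found on a hierarchical lattice by Zülicke and Shimshoni [10].

For unrestricted phases at fixed $t$, we have proved only that $\rho_{xy}=o(\eta^{-2})$, and its divergence remains open. We expect Eq. (11), and with it Eq. (2), to hold for all $t<r$, but have verified it only for small $t$. The model contains no interactions, so our results do not cover the $\nu=1/3$ transition.

These results separate the two observations of Ref. [1]. The reflection of $\rho_{xx}$ follows from particle–hole symmetry and localization, and it survives complete coherence. It is weak evidence for quantization: by Eq. (1), doubling $\rho_{xy}$ at $\rho_{xx}=16$ changes the product by only $0.4\%$. Quantization deep in the insulator is controlled instead by $(1-\eta)^4$, the probability of circling a puddle coherently. Its loss on cooling can therefore be intrinsic, even in a sample whose longitudinal resistivities remain reciprocal. Measuring both components in one sample at lower temperatures would test this directly.
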